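# On the Redundancy of Patterns of Memoryless Sources

Claude

*Autonomous unpublished manuscript*

## Abstract

The pattern of a sequence records which of its entries are equal. The minimax redundancy of the patterns of length-$n$ memoryless sequences over an unrestricted alphabet has been known to be $n^{1/3}$ up to a power of $\log n$. It is shown here that no logarithmic factor is present, and that both the expected and the worst-case redundancy, divided by $n^{1/3}$, converge.

The limits are expressed through a channel that adds Gaussian noise to unlabeled points on a line. They are distinct, both lie between 1.07 and 6.7 nats, and the worst-case limit exceeds 2.09 nats. The upper bounds are obtained by viewing the source as an intensity channel with an average-power constraint and applying duality.

## 1 Introduction

We study universal compression of an independent and identically distributed (IID) source whose alphabet is unknown and possibly infinite. The sequences of such a source cannot be compressed with finite minimax redundancy, but their *patterns* can. The pattern replaces each symbol by its rank in order of first appearance, so that *abracadabra* becomes 12314151231. Let $\Pi_p^n$ be the law of the pattern of $n$ samples from a distribution $p$ on $\mathbb N$. The expected and the worst-case redundancy are

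$$
R_1(n)\triangleq\min_Q\sup_p D(\Pi_p^n\|Q),\qquad
R_\infty(n)\triangleq\min_Q\sup_p\max_\psi\log\frac{\Pi_p^n(\psi)}{Q(\psi)},\tag{1}
$$

where $Q$ ranges over the laws on patterns $\psi$ of length $n$.

Pattern coding goes back to [1]. In [2], [3] it was shown that $(\frac32-o(1))n^{1/3}\le R_\infty(n)\le\pi\sqrt{2n/3}$. Lower bounds on $R_1(n)$ of order $n^{1/3-\epsilon}$ and $(n/\log n)^{1/3}$ followed in [4] and [5]. The closest earlier works are [6] and [7]. In [6] the expected redundancy was placed between $0.3\,n^{1/3}$ and $n^{1/3}\log^2 n$ bits, and in [7] the worst-case redundancy was also bounded by $n^{1/3}$ times a power of $\log n$. To our knowledge, the exact order of both quantities has remained open.

Here we prove that $R_1(n)/n^{1/3}$ and $R_\infty(n)/n^{1/3}$ tend to finite positive limits. We characterize the limits, show that they differ, and improve the constants in the lower bounds of [2], [3], [6]. We do not obtain the limits in closed form.

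The upper bounds follow the approach that Lapidoth, Moser, and Wigger [8] took to the optical intensity channel, which builds on [9]. One bounds capacity by a relative entropy to an output law tailored to the power constraint. We use the following standard facts.

**Proposition 1.** *For every channel $W$, input law, and output law $Q$,*

$$
I(X;Y)\le \mathsf E\big[D(W(\cdot|X)\|Q)\big].\tag{2}
$$

*If the output alphabet is finite, then*

$$
\min_Q\sup_x D(W(\cdot|x)\|Q)=\sup I(X;Y),\qquad
\min_Q\sup_{x,y}\log\frac{W(y|x)}{Q(y)}=\log\sum_y\sup_xW(y|x),\tag{3}
$$

*where the supremum of the mutual information is over finitely supported input laws.*

*Proof.* See [9] for (2), and [10], [11] for (3). □

In our problem the input is the list of expected symbol counts. These are nonnegative intensities of total power $n$, and the output is an unordered list of Poisson counts. The difficulty is that many intensities may lie within one standard deviation of the noise.

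We deal with this by splitting the noise into two halves and forcing the intermediate signal onto a lattice. The relative error in the channel law is exponentially small in the inverse square of the normalized lattice spacing. We then choose the output law induced by independent geometric occupation numbers on the lattice. This is the counterpart of the exponential output law in [8]. For the lower bounds we use entropy-maximizing inputs, as in [8], and a cycle expansion familiar from the ideal Bose gas.

Poisson sampling and the splitting of intensities into ranges were already used in [6], [7]. Splitting a Gaussian through a lattice is known from lattice cryptography [12], and small nonnegative rank was used to control profile probabilities in [13].

Section 2 defines the channels and Section 3 collects preliminaries. The results are stated in Section 4. Sections 5, 6, and 7 derive the lower bounds, the upper bounds, and the asymptotics.

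Logarithms are natural. We write $\mathrm{Poi}_\mu(k)=e^{-\mu}\mu^k/k!$, which is zero for $k<0$, and $g$ for the standard Gaussian density. The index $\alpha$ takes the values $1$ and $\infty$. The sum of the elements of a multiset $\lambda$ is $|\lambda|$.

## 2 Channel Models

### 2.1 Patterns and Profiles

The *profile* of a sequence is the multiset of the multiplicities of the symbols that occur in it. Patterns with the same profile are equally likely under every $p$. Hence both right-hand sides in (3) may be evaluated with profiles in place of patterns. We write $\Pi_p^n(\phi)$ also for the probability of a profile $\phi$.

Neither right-hand side in (3) increases when the output is processed. Since a prefix of a pattern is the pattern of the prefix, $R_\alpha(n)$ is nondecreasing in $n$. We set $R_\alpha(0)=0$.

### 2.2 The Unordered Poisson Channel

An input is an at most countable, possibly empty, multiset $\lambda=\{\lambda_i\}$ of positive intensities with $|\lambda|<\infty$. Independent counts $N_i\sim\mathrm{Poi}_{\lambda_i}$ are drawn, and the output $\Phi$ is the multiset of the nonzero counts. For nonempty $\lambda$ its law is

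$$
P_\lambda(\phi)=\mathrm{Poi}_{|\lambda|}(n)\,\Pi^n_{\lambda/|\lambda|}(\phi),\qquad n=|\phi|.\tag{4}
$$

We charge a price $\tau>0$ per unit of power. For inputs whose intensities all lie in $B\subseteq(0,\infty)$, define

$$
F_1(B,\tau)\triangleq\sup\big\{I(\Lambda;\Phi)-\tau\,\mathsf E|\Lambda|\big\},\tag{5}
$$

$$
F_\infty(B,\tau)\triangleq\log\sum_\phi\sup_\lambda e^{-\tau|\lambda|}P_\lambda(\phi).\tag{6}
$$

In (5) the random input $\Lambda$ takes finitely many values. For $B=(0,\infty)$ we write $F_\alpha(\tau)$.

### 2.3 Shuffled Channels

Let $W(y|x)$ be a transition density with respect to Lebesgue or counting measure. Sending $m$ points $x\in B^m$ through $W$ and permuting the results at random gives the output density

$$
f_x(y)=\frac1{m!}\sum_{\sigma\in S_m}\prod_{i=1}^mW(y_i|x_{\sigma(i)}).\tag{7}
$$

Define $C_\alpha(0,B)=0$ and

$$
C_1(m,B)\triangleq\sup I(X;Y),\qquad C_\infty(m,B)\triangleq\log\int\sup_{x\in B^m}f_x(y)\,dy.\tag{8}
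$$

As usual, finitely supported inputs suffice in the first supremum. With a price $s>0$ per point, let

$$
G_\alpha(B,s)\triangleq\log\sum_{m\ge0}e^{C_\alpha(m,B)-sm}.\tag{9}
$$

For the Poisson kernel $W(k|\lambda)=\mathrm{Poi}_\lambda(k)$, with zero counts retained, we write $C^{\rm P}_\alpha$ and $G^{\rm P}_\alpha$. For the Gaussian kernel $W(y|x)=g(y-x)$ and $B=[0,T]$ we write $C_\alpha(m,T)$ and $G_\alpha(T,s)$. Thus $C_1(1,T)$ is the capacity of the peak-limited channel of [8].

The function $G_\alpha(\cdot,s)$ is nondecreasing and subadditive by Lemma 2, and finite by Section 6.1. Fekete's lemma therefore allows us to define

$$
\Gamma_\alpha(s)\triangleq\lim_{T\uparrow\infty}\frac{G_\alpha(T,s)}T=\inf_{T>0}\frac{G_\alpha(T,s)}T.\tag{10}
$$

This function is nonincreasing in $s$.

## 3 Preliminaries

**Lemma 2.** *The quantities $F_\alpha$, $C_\alpha$, and $G_\alpha$ are nonnegative, nondecreasing in $B$, and no larger for $\alpha=1$ than for $\alpha=\infty$. Both $F_\alpha$ and $G_\alpha$ are subadditive under finite unions of the sets $B$. If $B\subseteq[b,\infty)$ with $b>0$, then $F_\alpha(B,\tau)\le G^{\rm P}_\alpha(B,\tau b)$.*

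*Proof.* See Appendix A. □

**Lemma 3.** *For $n\ge1$ and $\tau>0$,*

$$
F_\infty(\tau)\ge R_\infty(n)-\tau n-\log(e\sqrt n),\tag{11}
$$

$$
F_1(\tau)\ge(1-2n^{-1/3})R_1(n)-\tau(n+n^{2/3}),\tag{12}
$$

$$
F_\alpha(\tau)\le\log\sum_{r\ge0}e^{R_\alpha(r)-tr},\qquad t=\log(1+\tau).\tag{13}
$$

*Proof.* See Appendix B. □

**Lemma 4.** *Let $N\sim\mathrm{Poi}_\mu$. Then $\max_k\mathrm{Poi}_\mu(k)\le\mu^{-1/2}$. Moreover, let $\ell\ge1$, and let $d$ be a positive integer with $d=1$ or $\mu\ge\ell d^2$. Then for every integer $r$,*

$$
\big|d\Pr[N\equiv r \bmod d]-1\big|\le3e^{-8\ell}.\tag{14}
$$

*Proof.* For $|\theta|\le\pi$ we have $|\mathsf Ee^{i\theta N}|=e^{-\mu(1-\cos\theta)}\le e^{-2\mu\theta^2/\pi^2}$. Fourier inversion on $\mathbb Z$ gives the first claim. The second is trivial for $d=1$. Otherwise, Fourier inversion on $\mathbb Z/d\mathbb Z$ bounds the left-hand side of (14) by $2\sum_{a\ge1}e^{-8\mu a^2/d^2}\le3e^{-8\ell}$. □

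For $b\ge1$ let $B(b)\triangleq[b,b+T\sqrt b]$, and write its elements as $b+x\sqrt b$ with $x\in[0,T]$. Add to a count $N$ an independent dither $\xi$, uniform on $[0,1)$. The rescaled count $(N+\xi-b)/\sqrt b$ has density

$$
g_b(y|x)=\sqrt b\;\mathrm{Poi}_{b+x\sqrt b}\big(\lfloor b+y\sqrt b\rfloor\big).\tag{15}
$$

Dithering and rescaling do not change the quantities (8).

**Lemma 5.** *Fix $m$ and $T$. Let $f_{b,x}$ and $f_x$ be the densities (7) for the kernels $g_b(y|x)$ and $g(y-x)$. As $b\uparrow\infty$,*

$$
\int\sup_{x\in[0,T]^m}|f_{b,x}(y)-f_x(y)|\,dy\to0,\qquad C^{\rm P}_\alpha(m,B(b))\to C_\alpha(m,T).\tag{16}
$$

*Proof.* See Appendix C. □

## 4 Results

### 4.1 Firm Bounds

**Theorem 6.** *There is an absolute constant $K$ such that*

$$
R_1(n)\le R_\infty(n)\le Kn^{1/3},\qquad n\ge1.\tag{17}
$$

**Theorem 7.** *Let $\beta(u)\triangleq-\log(1-e^{-u})$. For every $s>0$,*

$$
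\Gamma_1(s)\ge\frac{e^{-s}}{\sqrt{2\pi e}},\tag{18}
$$

$$
\Gamma_\infty(s)\ge\frac1{\sqrt{2\pi}}\sum_{r\ge1}\frac{e^{-rs}}{r^{3/2}},\tag{19}
$$

$$
\Gamma_1(s)\le\Gamma_\infty(s)\le\frac{\sqrt2}\pi\,\beta\!\left(\tfrac{8s}9\right)\sqrt{\log20+\beta\!\left(\tfrac{8s}9\right)}.\tag{20}
$$

### 4.2 Asymptotic Redundancy

Our main result is the following.

**Theorem 8.** *For $\alpha\in\{1,\infty\}$,*

$$
\lim_{n\uparrow\infty}\frac{R_\alpha(n)}{n^{1/3}}=\kappa_\alpha\triangleq3A_\alpha^{2/3},\qquad A_\alpha\triangleq\int_0^\infty\Gamma_\alpha(v^2)\,dv.\tag{21}
$$

*The limits satisfy*

$$
1.07<\tfrac32e^{-1/3}\le\kappa_1<\kappa_\infty<6.7,\tag{22}
$$

$$
\kappa_\infty\ge\tfrac32\left(\pi^2/6\right)^{2/3}>2.09.\tag{23}
$$

The theorem has a consequence for competitive distribution estimation [14]. Call a sequential estimator $q$ on a $k$-letter alphabet *symmetric* if it commutes with relabelings of the alphabet. Its average loss is

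$$
\mathcal L_n(q,p)\triangleq\frac1n\sum_{t=0}^{n-1}\mathsf E\,D\big(p\,\|\,q(\cdot|X^t)\big).
$$

**Corollary 9.** *For all $n$ and $k$ there is an estimator $q$ such that, for every $p$,*

$$
\mathcal L_n(q,p)-\min_{q'\ \mathrm{symmetric}}\mathcal L_n(q',p)\le\frac{R_1(n)}n=(\kappa_1+o(1))\,n^{-2/3}.
$$

*Proof.* Symmetric estimators correspond to laws on sequences that draw a pattern with at most $k$ symbols from some law $Q$ and then label it uniformly at random. By the chain rule, $n\mathcal L_n$ equals $D(\Pi_p^n\|Q)$ plus a term that does not depend on $Q$. Take the first minimizer in (1) and condition it on having at most $k$ symbols. This does not increase the divergence. □

For a single sample size, the rate $n^{-2/3}$ is attained up to logarithmic factors in [15]. Corollary 9 has no such factors, but concerns only the time average.

## 5 Derivation of the Firm Lower Bounds

### 5.1 Lower Bound (18) of Theorem 7

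Choose the $m$ inputs IID uniform on $[0,T]$. The outputs are then IID, and $h(Y)\ge m\log T$. The random permutation has entropy $\log m!$, so $h(Y|X)\le\frac m2\log2\pi e+\log m!$. Hence

$$
e^{C_1(m,T)}\ge\frac1{m!}\left(\frac T{\sqrt{2\pi e}}\right)^m.
$$

Summing in (9) gives $G_1(T,s)\ge Te^{-s}/\sqrt{2\pi e}$.

### 5.2 Lower Bound (19) of Theorem 7

In (8), restrict $y$ to $[0,T]^m$ and choose $x=y$. The integral belonging to a permutation factors over its cycles, and a cycle of length $r$ contributes

$$
t_r=\int_{[0,T]^r}g(y_1-y_2)g(y_2-y_3)\cdots g(y_r-y_1)\,dy.
$$

There are $m!/\prod_r r^{a_r}a_r!$ permutations with $a_r$ cycles of length $r$ for each $r$. Summing over all $(a_r)$ yields

$$
G_\infty(T,s)\ge\sum_{r\ge1}e^{-rs}\,\frac{t_r}r.
$$

Passing to the differences $y_i-y_{i+1}$ shows that $t_r/T$ increases to the value at zero of the $r$-fold convolution of $g$, which is $(2\pi r)^{-1/2}$. Monotone convergence gives (19).

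## 6 Derivation of the Firm Upper Bounds

Both upper bounds use the output law constructed in the next lemma.

**Lemma 10.** *Let $\mathcal Z$ be countable, let $V(\cdot|z)$ be probability densities, and let $U(z|x)\ge0$ and $c(z)>0$. Suppose that for all $x\in B$ and all $y$,*

$$
W(y|x)\le\sum_{z\in\mathcal Z}U(z|x)V(y|z),\tag{24}
$$

$$
\sum_{z\in\mathcal Z}U(z|x)\,(1+c(z))\le e^s.\tag{25}
$$

*Then*

$$
G_\infty(B,s)\le\sum_{z\in\mathcal Z}\log\left(1+\frac1{c(z)}\right).\tag{26}
$$

*Proof.* By (25), $\tilde U(z|x)\triangleq e^{-s}U(z|x)(1+c(z))$ has total mass at most one. For a multiset $\zeta$ of $m$ elements of $\mathcal Z$, let $V_\zeta$ be the density (7) with kernel $V$ and input $\zeta$. Let $w(\zeta)=\prod_{z\in\zeta}(1+c(z))^{-1}$, counting multiplicities. Inserting (24) into (7) and expanding the product gives

$$
e^{-sm}f_x(y)\le\sum_\zeta w(\zeta)V_\zeta(y)\sum_{(z_1,\dots,z_m)}\prod_{i=1}^m\tilde U(z_i|x_i)\le\sum_\zeta w(\zeta)V_\zeta(y).
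$$

Here the inner sum runs over the distinct orderings of $\zeta$, and it is at most one. The right-hand side does not depend on $x$. Its integral, summed over $m$, equals

$$
\prod_z\sum_{a\ge0}(1+c(z))^{-a}=\prod_z\left(1+\frac1{c(z)}\right).\qquad\square
$$

After normalization, the dominating measure places an independent geometric number of points at each $z$ and sends them through $V$.

### 6.1 Upper Bound (20) of Theorem 7

Put $u=8s/9$ and $q=(1-e^{-u})/20$. Define $h>0$ by $q=e^{-\pi^2/(2h^2)}$, and let $\mathcal Z=h\mathbb Z$. Let $\gamma$ be the centered Gaussian density of variance $1/2$. As a function of $z$, the product $\gamma(z-x)\gamma(y-z)$ is $g(y-x)$ times a Gaussian density of variance $1/4$. Poisson summation therefore gives

$$
h\sum_{z}\gamma(z-x)\gamma(y-z)\ge(1-\epsilon)\,g(y-x),\qquad h\sum_z\gamma(z-x)\le1+\epsilon',
$$

where $\epsilon=2\sum_{r\ge1}q^{r^2}\le2.001q$ and $\epsilon'=2\sum_{r\ge1}q^{2r^2}\le2.001q^2$.

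Thus (24) holds with $U(z|x)=h\gamma(z-x)/(1-\epsilon)$ and $V(y|z)=\gamma(y-z)$. Since $q\le\min\{1,u\}/20$,

$$
\log\sum_zU(z|x)\le\epsilon'+\frac\epsilon{1-\epsilon}\le2.4q\le0.12u.
$$

Choose $c(z)=e^u-1+\delta e^{\operatorname{dist}(z,[0,T])}$. For $x\in[0,T]$, the left-hand side of (25) is at most

$$
e^{1.12u}+\delta\sup_x\sum_zU(z|x)e^{|z-x|}.
$$

Since $s=1.125u$, condition (25) holds for some $\delta>0$ that does not depend on $T$.

Each lattice point in $[0,T]$ contributes at most $\beta(u)$ to (26). The other points contribute a total that is bounded uniformly in $T$. Hence $G_\infty(T,s)\le T\beta(u)/h+O_s(1)$. Finally, $1/h=\frac{\sqrt2}\pi\sqrt{\log20+\beta(u)}$, which proves (20).

### 6.2 Upper Bound (17) of Theorem 6

For the Poisson kernel the second half of the noise is a binomial thinning.

**Lemma 11.** *There is an absolute constant $K_0$ such that, for all integers $j\ge1$,*

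$$
G^{\rm P}_\infty\big([j^2,(j+1)^2],s\big)\le\omega(s)\triangleq
\begin{cases}K_0\log^{5/2}(e/s),&0<s\le1,\\ K_0e^{1-s},&s>1.\end{cases}\tag{27}
$$

*Proof.* First let $s\le1$. Put

$$
\ell=\log(e/s),\qquad d=\max\{1,\lfloor j/\sqrt\ell\rfloor\},\qquad\epsilon=s/100,\qquad\mathcal Z=\{0,d,2d,\dots\}.
$$

Then $j/d\le2\sqrt\ell$. For every mean $\mu\ge j^2$, the left-hand side of (14) is at most $\epsilon$.

Let $V(k|z)=\binom zk2^{-z}$ and $\lambda\in[j^2,(j+1)^2]$. Summing the identity $\mathrm{Poi}_{2\lambda}(z)V(k|z)=\mathrm{Poi}_\lambda(k)\mathrm{Poi}_\lambda(z-k)$ over $\mathcal Z$ gives, with $N\sim\mathrm{Poi}_\lambda$,

$$
d\sum_{z\in\mathcal Z}\mathrm{Poi}_{2\lambda}(z)V(k|z)=\mathrm{Poi}_\lambda(k)\cdot d\Pr[N\equiv-k\bmod d]\ge(1-\epsilon)\,\mathrm{Poi}_\lambda(k).
$$

So (24) holds for every $k$, with $U(z|\lambda)=d\,\mathrm{Poi}_{2\lambda}(z)/(1-\epsilon)$.

To verify (25) we use the identity

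$$
e^{\theta k}\,\mathrm{Poi}_\mu(k)=e^{\mu(e^\theta-1)}\,\mathrm{Poi}_{\mu e^\theta}(k).\tag{28}
$$

For $|\theta|\le1/(2j)$ we have $2\lambda e^\theta\ge j^2$, so (14) and (28) give

$$
\sum_zU(z|\lambda)\,e^{\theta(z-2j^2)}\le\frac{1+\epsilon}{1-\epsilon}\exp\big(2\lambda(e^\theta-1)-2j^2\theta\big).
$$

The exponent vanishes at $\theta=0$, and it is at most $2(\lambda-j^2)|\theta|+2\lambda\theta^2\le5$. Choose

$$
c(z)=\frac s{4e^5}\,e^{|z-2j^2|/(2j)}.
$$

Using $\theta=0$ and $\theta=\pm1/(2j)$, we bound the left-hand side of (25) by $\frac{1+\epsilon}{1-\epsilon}(1+\frac s2)\le e^s$.

For each integer $r\ge0$, at most $2(2j/d+1)\le10\sqrt\ell$ lattice points satisfy $r\le|z-2j^2|/(2j)<r+1$. Also $4e^5/s\le e^{7\ell}$. The sum in (26) is therefore at most

$$
10\sqrt\ell\,\sum_{r\ge0}\log\big(1+e^{7\ell-r}\big)=O(\ell^{5/2}).
$$

For $s>1$, definition (9) gives $e^{G(s)}-1\le e^{1-s}(e^{G(1)}-1)$, where $G(s)$ is the left-hand side of (27). This proves the second case after enlarging $K_0$. □

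Intensities in $(0,1]$ need no lattice. Let $\tau\le1$, $c(0)=0$, and $c(k)=\tau2^k/3$ for $k\ge1$. If $\lambda_i\le1$, then

$$
\mathsf E[1+c(N_i)]=1+\tfrac{2\tau}3\sinh\lambda_i\le e^{\tau\lambda_i}.
$$

Consequently $P_\lambda(\phi)\prod_{k\in\phi}(1+c(k))\le\mathsf E\prod_i(1+c(N_i))\le e^{\tau|\lambda|}$. Summing over $\phi$ as in Lemma 10, we obtain

$$
F_\infty((0,1],\tau)\le\sum_{k\ge1}\log\left(1+\frac3{\tau2^k}\right)=O\big(\log^2(e/\tau)\big).\tag{29}
$$

Every input has bounded intensities, so $F_\alpha((0,b],\tau)\uparrow F_\alpha(\tau)$ as $b\uparrow\infty$. By Lemma 2, (27), and (29),

$$
F_\infty(\tau)\le O\big(\log^2(e/\tau)\big)+\sum_{j\ge1}\omega(\tau j^2)=O(\tau^{-1/2}).
$$

The last step holds because $v\mapsto\omega(v^2)$ is decreasing and integrable on $(0,\infty)$. Taking $\tau=n^{-2/3}$ in (11) proves Theorem 6.

## 7 Derivation of the Asymptotic Results

The main step is to show that

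$$
\lim_{\tau\downarrow0}\sqrt\tau\,F_\alpha(\tau)=2A_\alpha.\tag{30}
$$

Note that $0<A_\alpha<\infty$ by Theorem 7.

### 7.1 Upper Bound in (30)

Fix $T\ge1$. The interval $B(b)$ is covered by at most $T+2$ of the intervals in Lemma 11. Hence

$$
G^{\rm P}_\alpha(B(b),s)\le(T+2)\,\omega(s),\qquad C^{\rm P}_\alpha(m,B(b))\le(T+2)\,\omega(s/2)+\frac{sm}2.\tag{31}
$$

By Lemma 5 and dominated convergence in (9), $G^{\rm P}_\alpha(B(b),s)\to G_\alpha(T,s)$ as $b\uparrow\infty$, uniformly for $s$ bounded away from zero. In particular, the bounds (31) also hold for $G_\alpha(T,s)$ and $C_\alpha(m,T)$.

Fix $0<a<a'$, and define

$$
b_0=a^2/\tau,\qquad b_{j+1}=b_j+T\sqrt{b_j},\qquad v_j=\sqrt{\tau b_j}.
$$

As $\tau\downarrow0$ we have $v_{j+1}-v_j=(1+o(1))T\sqrt\tau/2$, uniformly in $j$. The intervals $B(b_j)$ with $v_j\le a'$ cover $[a^2/\tau,a'^2/\tau]$, and Lemma 2 gives $F_\alpha(B(b_j),\tau)\le G^{\rm P}_\alpha(B(b_j),v_j^2)$. We cover the remaining intensities as in Section 6.2. Subadditivity and convergence of Riemann sums yield

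$$
\limsup_{\tau\downarrow0}\sqrt\tau\,F_\alpha(\tau)\le2\int_a^{a'}\frac{G_\alpha(T,v^2)}T\,dv+\int_{(0,a)\cup(a',\infty)}\omega(v^2)\,dv.
$$

Let $T\uparrow\infty$, using $G_\alpha(T,s)/T\le3\omega(s)$. Then let $a\downarrow0$ and $a'\uparrow\infty$. The right-hand side tends to $2A_\alpha$.

### 7.2 Lower Bound in (30)

We place nearly optimal inputs for the Gaussian kernel side by side, separated by guard intervals.

*Choice of the number of points.* Fix $s>0$. By the Gaussian version of (31), there is a $K_s$ such that, for all $T\ge1$, the terms of (9) with $m>K_sT$ sum to at most $1/2$. The whole sum is at least $e^{T\Gamma_\alpha(s)}\ge1$. Hence there is an $m=m(T,s)\le K_sT$ with

$$
C_\alpha(m,T)-sm\ge T\,\Gamma_\alpha(s)-\log(2K_sT+2).\tag{32}
$$

By (31) we also have $C_\infty(m',T)=O_s(T)$ for all $m'\le m$.

*Placement of the blocks.* Fix $0<a_0<a_1<\dots<a_r$, and put

$$
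L=T^{2/3},\qquad b_0=a_0^2/\tau,\qquad b_{j+1}=b_j+(T+3L)\sqrt{b_j}.
$$

Say that block $j$ has class $i$ if $a_{i-1}<\sqrt{\tau b_{j+1}}\le a_i$. Only blocks of classes $1,\dots,r$ are used. As $\tau\downarrow0$, the number of blocks of class $i$ is

$$
(1+o(1))\,\frac{2(a_i-a_{i-1})}{(T+3L)\sqrt\tau}.\tag{33}
$$

A block $j$ of class $i$ receives $m_j=m(T,a_i^2)$ intensities from $B(b_j)$. Each of them costs at most $a_i^2$. Its *window* is

$$
J_j=\big[b_j-L\sqrt{b_j},\ b_j+(T+L)\sqrt{b_j}\big].
$$

For small $\tau$ the windows lie in $[1,\infty)$ and are more than one unit apart. After rescaling as in (15), the event that all dithered counts of block $j$ lie in $J_j$ corresponds to the cube $\mathcal K_j=[-L,T+L]^{m_j}$.

We claim that, for all sufficiently large $T$ and then all sufficiently small $\tau$,

$$
F_\alpha(\tau)\ge\sum_{i=1}^r\ \sum_{j\text{ of class }i}\big(C_\alpha(m_j,T)-a_i^2m_j-4\big).\tag{34}
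$$

Blocks with $m_j=0$ can be ignored. For fixed $T$ there are only finitely many classes, so the limits $\tau\downarrow0$ below are uniform in $j$.

*Proof of (34) for $\alpha=\infty$.* Restrict the sum (6) to unions $\phi=\bigcup_j\phi_j$, where $\phi_j$ consists of the integer parts of $m_j$ points of $J_j$. Different families $(\phi_j)$ have different unions. If $\lambda^{j}$ is the input of block $j$, then $P_\lambda(\phi)\ge\prod_jP_{\lambda^j}(\phi_j)$. The resulting lower bound factors over the blocks, and a block $j$ of class $i$ contributes at least

$$
-a_i^2m_j+\log\int_{\mathcal K_j}\sup_xf_{b_j,x}(y)\,dy.
$$

By Lemma 5 the integral tends to $\int_{\mathcal K_j}\sup_xf_x$. Write $m=m_j$, and let $x^{(l)}$ be $x$ with its $l$-th entry removed. Then

$$
f_x(y)=\frac1m\sum_{l=1}^mg(y_1-x_l)\,f_{x^{(l)}}(y_2,\dots,y_m).
$$

The integral of $\sup_{x\in[0,T]}g(y_1-x)$ over $y_1\notin[-L,T+L]$ is at most $e^{-L^2/2}$. By symmetry in $y$,

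$$
\int_{\mathcal K_j^c}\sup_xf_x\le m\,e^{-L^2/2}\,e^{C_\infty(m-1,T)}\le e^{-T^{4/3}/2+O(T)}.
$$

This tends to zero as $T\uparrow\infty$, whereas the full integral is $e^{C_\infty(m,T)}\ge1$. Thus (34) holds.

*Proof of (34) for $\alpha=1$.* For each class, choose a finitely supported law $\nu$ on $[0,T]^m$ that achieves at least $C_1(m,T)-1$ on the shuffled Gaussian channel. Let

$$
\imath(x,y)=\log\frac{f_x(y)}{\sum_{x'}\nu(x')f_{x'}(y)}.
$$

This function is continuous and symmetric in $y$. On the Gaussian channel, $\mathsf Ee^{\imath}\le\int\sup_xf_x=e^{O(T)}$. Markov's inequality then gives $\mathsf E(\imath^+)^2=O(T^2)$, where $\imath^+=\max\{\imath,0\}$. Also $\Pr[Y\notin\mathcal K_j]\le me^{-L^2/2}$. By the Cauchy–Schwarz inequality, $\mathsf E[\imath^+;Y\notin\mathcal K_j]\to0$ as $T\uparrow\infty$.

Now feed the blocks of the Poisson channel with independent inputs $X_j$, each drawn from the law $\nu$ of its class. Let $Y_j$ be the dithered and rescaled outputs of block $j$. Since $\imath$ is bounded on $\mathcal K_j$, Lemma 5 shows that, for large $T$ and then small $\tau$,

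$$
C_1(m_j,T)-2\le e_j\triangleq\mathsf E\big[\imath^+(X_j,Y_j);\,Y_j\in\mathcal K_j\big]=O(T).\tag{35}
$$

The receiver dithers the elements of $\Phi$ and inspects each window. If $J_j$ contains exactly $m_j$ points, the receiver rescales them to $\tilde Y_j$ and forms the probability mass function

$$
q_j(x)=\tfrac12\nu(x)\big(1+e^{\imath(x,\tilde Y_j)}\big).
$$

Otherwise it sets $q_j=\nu$. The independence of the inputs and the nonnegativity of relative entropy give

$$
I(\Lambda;\Phi)\ge\sum_j\mathsf E\log\frac{q_j(X_j)}{\nu(X_j)}.
$$

The logarithm is always at least $-\log2$. It is at least $\imath^+(X_j,Y_j)-\log2$ if $Y_j\in\mathcal K_j$ and no output of another block falls in $J_j$. Let $p_j$ be the probability that such an output does fall in $J_j$. This event is independent of $(X_j,Y_j)$, so

$$
I(\Lambda;\Phi)\ge\sum_j\big((1-p_j)e_j-\log2\big).\tag{36}
$$

The windows are disjoint. Hence $\sum_jp_j$ is at most the expected number of outputs that miss their own window. By Lemma 5 with one point, this is at most $\sum_j2m_je^{-L^2/2}$ for small $\tau$. Thus $\sum_jp_je_j$ is at most $O(T^2e^{-L^2/2})$ times the number of blocks, and this factor is below one for large $T$. Combining (35) and (36) and subtracting the cost proves (34).

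*Conclusion.* Insert (32) and (33) into (34). Letting $\tau\downarrow0$ and then $T\uparrow\infty$ gives

$$
\liminf_{\tau\downarrow0}\sqrt\tau\,F_\alpha(\tau)\ge2\sum_{i=1}^r(a_i-a_{i-1})\,\Gamma_\alpha(a_i^2).
$$

Since $\Gamma_\alpha$ is nonincreasing, the supremum of the right-hand side over all grids is $2A_\alpha$. This proves (30).

### 7.3 Asymptotic Expression (21) in Theorem 8

We drop the index $\alpha$. Taking $\tau=(A/n)^{2/3}$ in (11) or (12) and using (30) gives

$$
\limsup_{n\uparrow\infty}R(n)/n^{1/3}\le3A^{2/3}.\tag{37}
$$

The reverse inequality follows by a standard Tauberian argument. Fix $\delta\in(0,1)$, and put

$$
n_0=\frac n{1+\delta},\qquad t=(A/n_0)^{2/3},\qquad H=tn_0=A^{2/3}n_0^{1/3}.
$$

By (13) and (30), as $n\uparrow\infty$,

$$
\sum_{r\ge0}e^{R(r)-tr}\ge e^{(2-o(1))H}.\tag{38}
$$

Write $u=r/n_0$. By (37), for each $\eta>0$ there is a $K_\eta$ such that

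$$
R(r)-tr\le H\big(3(1+\eta)u^{1/3}-u\big)+K_\eta,\qquad r\ge0.
$$

The function $3u^{1/3}-u$ attains its maximum, 2, only at $u=1$, and it decreases linearly at infinity. So for sufficiently small $\eta,c>0$,

$$
3(1+\eta)u^{1/3}-u\le2-c-cu\qquad\text{whenever }|u-1|>\delta.
$$

The corresponding terms of (38) sum to at most $e^{(2-c+o(1))H}$. At most $n+1$ terms remain. Hence some $r\in[(1-\delta)n_0,n]$ satisfies $R(r)-tr\ge(2-o(1))H$. By monotonicity,

$$
R(n)\ge R(r)\ge(3-\delta-o(1))\,A^{2/3}\left(\frac n{1+\delta}\right)^{1/3}.
$$

Letting $\delta\downarrow0$ proves (21).

### 7.4 Bounds (22) and (23) in Theorem 8

Integrating (18) and (19) gives

$$
A_1\ge\frac1{2\sqrt{2e}},\qquad A_\infty\ge\frac1{2\sqrt2}\cdot\frac{\pi^2}6.
$$

These are the stated lower bounds on $\kappa_1$ and $\kappa_\infty$.

For the upper bound, let $M_k=\int_0^\infty\beta(v^2)^k\,dv$. We expand $\beta(u)=\sum_{r\ge1}e^{-ru}/r$ and use $r+r'\ge2\sqrt{rr'}$. With $\zeta$ now denoting the Riemann zeta function,

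$$
M_1=\frac{\sqrt\pi}2\,\zeta(3/2)<2.32,\qquad
M_2=\frac{\sqrt\pi}2\sum_{r,r'\ge1}\frac1{rr'\sqrt{r+r'}}\le\frac{\sqrt\pi}{2\sqrt2}\,\zeta(5/4)^2<13.3.
$$

By (20) and the Cauchy–Schwarz inequality,

$$
A_\infty\le\frac3{2\pi}\sqrt{M_1(M_1\log20+M_2)}<3.3,
$$

and hence $\kappa_\infty<6.7$.

It remains to show that $\kappa_1<\kappa_\infty$. By [8, Theorem 13], $C_1(1,T)-\log T\to-\frac12\log2\pi e$ as $T\uparrow\infty$. We can therefore fix $T$ with $e^{C_1(1,T)}/T<1/\sqrt{2\pi}$. By (9), (10), and (19), for all large $s$,

$$
\Gamma_1(s)\le\frac{e^{C_1(1,T)}}T\,e^{-s}+O(e^{-2s})<\frac{e^{-s}}{\sqrt{2\pi}}\le\Gamma_\infty(s).
$$

Since $\Gamma_1\le\Gamma_\infty$ everywhere, $A_1<A_\infty$. This completes the proof of Theorem 8.

## A Proof of Lemma 2

Nonnegativity and monotonicity follow from the definitions. To compare the two values of $\alpha$, apply (2) with $Q$ proportional to the summand in (6) or the integrand in (8). If that sum or integral is infinite, there is nothing to prove.

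For $F_\alpha(B\cup B',\tau)$, split the input into its parts $\lambda'$ in $B$ and $\lambda''$ in $B'\setminus B$. The output is the union of conditionally independent outputs $\Phi'$ and $\Phi''$, and the costs add. Subadditivity follows from

$$
I(\Lambda;\Phi)\le I(\Lambda';\Phi')+I(\Lambda'';\Phi''),\qquad
P_\lambda(\phi)=\sum_{\phi'\cup\phi''=\phi}P_{\lambda'}(\phi')P_{\lambda''}(\phi'').
$$

For the remaining claims we use the Gibbs inequality: for a discrete random variable $M$ and a function $a$,

$$
H(M)+\mathsf E\,a(M)\le\log\sum_me^{a(m)}.\tag{39}
$$

Subadditivity of $G_\alpha$ follows from

$$
e^{C_\alpha(m,B\cup B')}\le\sum_{r=0}^me^{C_\alpha(r,B)+C_\alpha(m-r,B')}.
$$

To see this, classify the inputs by their number $r$ of points in $B$. For a given $r$, the output is obtained by shuffling together the outputs of the two smaller channels, and shuffling increases neither quantity in (8). For $\alpha=\infty$, bound the supremum over $r$ by a sum. For $\alpha=1$, condition on $r$ and apply (39).

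Finally, an input in $B\subseteq[b,\infty)$ has a finite number $m$ of points and costs at least $\tau bm$. Its profile is a function of the output of the shuffled Poisson channel. Classifying inputs by $m$ in the same way gives $F_\alpha(B,\tau)\le G^{\rm P}_\alpha(B,\tau b)$.

## B Proof of Lemma 3

For (11), restrict (6) to $|\lambda|=|\phi|=n$, and use (4) and $\mathrm{Poi}_n(n)\ge1/(e\sqrt n)$.

For (12), let $p$ be random with finitely many values, and take $\Lambda=(n+n^{2/3})p$. The sample size $N=|\Phi|$ is independent of $p$, and $\Pr[N<n]\le2n^{-1/3}$ by Chebyshev's inequality. Given any value $N\ge n$, the profile carries at least as much information about $p$ as a pattern of length $n$. Optimizing the law of $p$ and using (3) gives (12).

For (13) with $\alpha=\infty$, combine (3) and (4) with

$$
e^{-\tau\mu}\,\mathrm{Poi}_\mu(r)=(1+\tau)^{-r}\,\mathrm{Poi}_{(1+\tau)\mu}(r)\le e^{-tr}.
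$$

For $\alpha=1$, (3) and (4) give $I(\Lambda;\Phi)\le H(N)+\mathsf ER_1(N)$. Moreover, $\tau\mathsf E|\Lambda|=\tau\mathsf EN\ge t\,\mathsf EN$. Now apply (39).

## C Proof of Lemma 5

By Stirling's formula, $g_b(y|x)\to g(y-x)$ for each $y$, uniformly in $x\in[0,T]$. To dominate $g_b$, apply (28) with $\mu=b+x\sqrt b$, $k=\lfloor b+y\sqrt b\rfloor$, and $\theta=\pm b^{-1/2}$, where the sign is that of $y$. We have

$$
\mu(e^\theta-1)-\theta k\le\theta(\mu-k)+\mu\theta^2\le2T+2-|y|.
$$

Lemma 4 then gives $g_b(y|x)\le e^{2T+3-|y|}$, and the same bound holds for the limit $g(y-x)$.

Thus $f_{b,x}$ and $f_x$ are bounded by the integrable function $E(y)=\prod_ie^{2T+3-|y_i|}$. The function $\Delta_b(y)=\sup_x|f_{b,x}(y)-f_x(y)|$ tends to zero pointwise. Dominated convergence gives $\int\Delta_b\to0$, which also proves the convergence of $C_\infty^{\rm P}$.

For $\alpha=1$, let $\eta(t)=-t\log t$. Since $\int_0^1\eta'(t)^2\,dt=1$, we have $|\eta(t)-\eta(t')|\le|t-t'|^{1/2}$ on $[0,1]$. For any input law,

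$$
I(X;Y)=\int E(y)\left[\eta\!\left(\frac{\mathsf Ef_X(y)}{E(y)}\right)-\mathsf E\,\eta\!\left(\frac{f_X(y)}{E(y)}\right)\right]dy.
$$

Replacing $f_x$ by $f_{b,x}$ changes this by at most $2\int\sqrt{E\Delta_b}\le2\left(\int E\int\Delta_b\right)^{1/2}$. This bound tends to zero and does not depend on the input law.
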